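\documentclass{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Prism}{\mathbf{\Delta}}
\newcommand{\Prismbar}{\overline{\mathbf{\Delta}}}
\newcommand{\Abar}{\overline{A}}
\newcommand{\cyc}{\Z_p^{\mathrm{cyc}}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Fil}{\mathrm{Fil}}
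\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}

\title{Syntomic complexes modulo $v_1$ and $p$-adic nearby cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bhatt--Mathew which describes the
syntomic complexes of a $p$-torsionfree $F$-smooth scheme, and in particular of
a regular scheme flat over $\Z$, in terms of $p$-adic nearby cycles. Both halves
of the theorem are read off from a two-term model for syntomic cohomology modulo
$(p,v_1)$. Neither the Bloch--Kato computation of nearby cycles nor the odd
vanishing theorem is needed.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$. Building on \cite{BMS}, Bhatt--Lurie \cite[Sec.~8]{BL} attach
syntomic complexes $\Z_p(i)(X)$ to every scheme $X$. Bhatt--Mathew \cite{BM}
proved that for regular $X$ flat over $\Z$, and for a larger class of schemes,
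these complexes can be recovered from the \'etale cohomology of $X[1/p]$ and the
units of $X$. The aim of this note is to give a simpler proof of their theorem.

\subsection{What is being compared?}

\begin{notation}[The comparison map]
Let $\Z/p^r(i)_X$ be the complex of sheaves on $X_{\et}$ defined by
$U\mapsto \Z_p(i)(U)/p^r$. Its restriction along $j\colon X[1/p]\to X$ is
$\mu_{p^r}^{\otimes i}$, so there is a multiplicative \emph{comparison map}
$\Z/p^r(i)_X\to Rj_*\mu_{p^r}^{\otimes i}$.
\end{notation}

\begin{notation}[Symbols]
A unit $b$ of a ring $R$ has a Kummer class $\{b\}\in H^1(\Z/p^r(1)(R))$, which
the comparison map takes to the usual one. The products
$\{b_1\}\cdots\{b_i\}\in H^i(\Z/p^r(i)(R))$ are called \emph{symbols}.
\end{notation}

\subsection{Results}

Recall that a ring $R$ is \emph{$p$-quasisyntomic} if its $p$-power torsion is
bounded and $L_{R/\Z}\otimes_R R/pR$ has Tor-amplitude in $[-1,0]$. Regular rings
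are examples.

\begin{definition}[{$F$-smoothness, \cite[Def.~4.1]{BM}}]\label{def:Fsmooth}
A $p$-quasisyntomic ring $R$ is \emph{$F$-smooth} if the following hold for all
$m,n\ge0$.
\begin{enumerate}
\item The fiber $\Phi_m$ of the divided Frobenius
$\phi_m\colon\N^m\Prism_R\to\Prismbar_R\{m\}$ satisfies
$\Phi_m\otimes_R V\in\D^{\ge m+2}$ for every $R/pR$-module $V$.
\item The Nygaard filtration on $\Prism_R\{n\}$ is complete.
\end{enumerate}
A scheme is $F$-smooth if it has an open cover by spectra of such rings.
\end{definition}

\begin{theorem}[{\cite[Th.~1.8]{BM}}]\label{thm:main}
Let $X$ be a $p$-torsionfree $F$-smooth scheme; every regular scheme flat over
$\Z$ is one. Let $i\ge0$ and $r\ge1$. Then $\Z/p^r(i)_X$ lies in degrees $\le i$,
and the comparison map
\[\Z/p^r(i)_X\longrightarrow\tau^{\le i}Rj_*\mu_{p^r}^{\otimes i}\]
is bijective on $\mathcal H^a$ for $a<i$. On $\mathcal H^i$ it is injective, and
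its image equals that of
$(\mathcal O_X^\times)^{\otimes i}\to R^ij_*\mu_{p^r}^{\otimes i}$.
\end{theorem}

In \cite{BM} this is used to identify $\Z/p^r(i)_X$ with the $p$-adic \'etale Tate
twists of \cite{Schneider,Geisser,Sato}. For earlier comparisons in low weights or
up to bounded torsion, see \cite{Kurihara,Kato,Tsuji,CN}; for results over a
perfectoid base, see \cite[Sec.~10]{BMS} and \cite{Bouis}.

Modulo $p$, the divided Frobenius in weight $i$ is $y\mapsto y^p/v_1^i$, and the
Nygaard filtration records the power of $v_1$ dividing $y^p$. It follows directly
that syntomic cohomology modulo $(p,v_1)$ is the fiber of a map
\begin{equation}\label{eq:intro}
\phi_i-\can\colon\ \N^i\Prism/p\longrightarrow
\Prismbar\{i\}/(p,\N^{\ge i+1})
\end{equation}
(Proposition~\ref{prop:model}). In low degrees, \eqref{eq:intro} gives the
comparison with nearby cycles. In the top two degrees, it gives generation by
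symbols. The proof differs from that of \cite{BM} in three ways.

\begin{enumerate}
\item In \cite[Sec.~5.3]{BM}, generation by symbols is deduced from the other
half of the theorem, the Bloch--Kato description of $p$-adic nearby cycles
\cite{BK}, and the odd vanishing theorem of \cite[Sec.~14]{BS}. We use none of
these. For a smooth $\Z$-algebra, the target of \eqref{eq:intro} is close to the
truncated de Rham complex of the special fiber, and the classical theory of the
Cartier operator suffices. The bound $\Z/p^r(i)_X\in\D^{\le i}$ of \cite{AMMN}
comes out along the way.
\item In \cite[Secs.~3--4]{BM}, regular rings are treated by computing the
filtered Hodge--Tate cohomology of the affine line, deriving two d\'evissage
statements for a divisor, and proving the two conditions of
Definition~\ref{def:Fsmooth} by induction on the dimension. We derive both
conditions from one estimate, proved by passing to the tangent cone in one step.
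About affine space we need only the range of weights that occur.
\item The properties of $v_1$ follow from the formula for the Frobenius. The
calculations in the prismatic cohomology of $\Z_p$ made in \cite[Sec.~2]{BM} are
not required.
\end{enumerate}

No result of \cite{BM} is used, but several ideas are taken from there. These are
the strategy of inverting $v_1$, the filtration $F$ below (their twisted Nygaard
filtration), the weight grading for polynomial rings, and the argument of
Proposition~\ref{prop:low} that the Frobenius is bijective in the range where
$\can$ vanishes. Bhatt--Mathew credit \cite{HW} with inspiring the last of these.
Our definition of $v_1$ appears as a remark in \cite[Sec.~2.2]{BM}; see also
\cite{Drinfeld}. Checking the Segal conjecture on an associated graded ring is a
method of \cite{HW}, and discarding a deep step of the Nygaard filtration is a
device of \cite[Sec.~5]{AMMN}. Syntomic cohomology modulo $(p,v_1)$ has been
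studied for other purposes in \cite{Bhatt,HRW,HLS}. In low weights, a direct
computation of syntomic sheaves by symbols goes back to \cite{Kurihara}.

\subsection*{Conventions}
Complexes are indexed cohomologically. Tensor products are derived, and for a
complex $M$ we write $M/x$ for the cone of $x$. Decreasing filtrations are indexed
by $\Z$ and are constant in indices $\le0$. We write $\cyc$ for the $p$-completion
of $\Z[\zeta_{p^\infty}]$.

\section{Prismatic cohomology modulo $p$}

In this section we list the foundational results that we use, and then make the
Frobenius and the Nygaard filtration explicit modulo $p$.

\subsection{Recollections}
Let $Q$ be a $p$-quasisyntomic ring.

\begin{enumerate}
\item[(P1)] \emph{Descent} \cite[Secs.~2, 4.4, 5.5, 5.6]{BL}. The complexes
$\N^{\ge m}\Prism_Q\{n\}$ and $\Prismbar_Q\{n\}$ are multiplicative, depend only
on the $p$-completion $\widehat Q$, and satisfy quasisyntomic descent. One has
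$\bigoplus_n\N^0\Prism_Q\{n\}=\widehat Q[e^{\pm1}]$ for a natural class $e$ of
twist $1$. If $Q$ is quasiregular semiperfectoid, then $(\Prism_Q,I)$ is a prism
with $\Prism_Q/I=\Prismbar_Q$, the module $\Prism_Q\{1\}$ is invertible with a
Frobenius isomorphism $\phi^*\Prism_Q\{1\}\simeq I^{-1}\Prism_Q\{1\}$, and
$\N^{\ge m}\Prism_Q\{n\}=\phi^{-1}(I^m)\cdot\Prism_Q\{n\}$ for $m\geq 0$.

\item[(P2)] \emph{The conjugate filtration} \cite[Ths.~4.11, 12.2, Sec.~15]{BS},
\cite[Th.~5.6.2]{BL}. If $Q$ is an algebra over a perfectoid ring $B$, then
$\Prismbar_Q=\Prism_Q\otimes_{\Prism_B}B$ has a natural, exhaustive,
multiplicative, increasing filtration with graded pieces
$\widehat{\wedge^aL_{Q/B}}\{-a\}[-a]$, and $\phi_m$ identifies $\N^m\Prism_Q$ with
$\Fil_m\Prismbar_Q\{m\}$. If $Q$ is smooth over $\Fp$, the Nygaard filtration is
the classical one, and so is complete \cite[Sec.~5.3]{BL}.

\item[(P3)] \emph{The Nygaard fiber sequence} \cite[Sec.~4.7, Rem.~5.5.8]{BL}. The
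diffracted Hodge complex has an increasing filtration $\Fil_*$ with graded pieces
$\widehat{\wedge^aL_{Q/\Z}}[-a]$, and a $Q$-linear filtered endomorphism $\Theta$
acting on the $a$th piece by $-a$. One has
$\N^m\Prism_Q=\fib(\Theta+m\colon\Fil_m\to\Fil_{m-1})$.

\item[(P4)] \emph{The de Rham specialization} \cite[Secs.~5.5, 7.6]{BL}. There are
natural multiplicative filtered maps
$\gamma\colon\N^{\ge *}\Prism_Q\{n\}\to\Fil^*_{\mathrm{Hodge}}\mathrm{dR}_Q$ to
$p$-completed derived de Rham cohomology. They induce the identity on
$\N^0\Prism_Q=\widehat Q$, and send $\{b\}$ to $\dlog b$.

\item[(P5)] \emph{Syntomic complexes} \cite[Secs.~7.4, 7.5, 8.4]{BL}. The functor
$\Z/p^r(i)(-)$ commutes with filtered colimits of rings. For $p$-henselian $R$,
neither $\Fp(i)(R)$ nor $R\Gamma_{\et}(R[1/p],\mu_p^{\otimes i})$ is changed by
$p$-completing $R$, and
\[\Fp(i)(R)=\fib\bigl(\phi_i-\can\colon\N^{\ge i}\Prism_R\{i\}\to
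\Prism_R\{i\}\bigr)/p.\]
The right side commutes with sifted colimits of animated rings
\cite[Prop.~7.4.8]{BL}. One has $\Fp(1)=R\Gamma_{\mathrm{fppf}}(-,\mu_p)$; as a
complex of quasisyntomic sheaves, this is $\mu_p$ in degree $0$
\cite[Prop.~7.17]{BMS}.

\item[(P6)] \emph{The \'etale comparison} \cite[Th.~8.5.1]{BL}. For a
$\cyc$-algebra $R$, the comparison map identifies
$\bigoplus_iR\Gamma_{\et}(R[1/p],\mu_p^{\otimes i})$ with the localization of
$\bigoplus_i\Fp(i)(R)$ at the class $\epsilon\in H^0(\Fp(1)(\cyc))$ of $\zeta_p$.
The functor $R\mapsto R\Gamma_{\et}(\widehat R[1/p],\mu_p^{\otimes i})$ satisfies
$p$-completely faithfully flat descent \cite[Cor.~6.17]{arc}.
\end{enumerate}

From now on, a \emph{sheaf} is a sheaf on $p$-torsionfree quasiregular
semiperfectoid rings. If $M$ is a sheaf or a complex of sheaves, and $R$ is
$p$-torsionfree and $p$-quasisyntomic, then $M(R)$ denotes its quasisyntomic
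cohomology complex over $\widehat R$. The sheaves constructed in Sections 2 and 3
arise from those of (P1) by taking cones. Their cohomology is therefore computed
by the \v Cech complex of any quasiregular semiperfectoid cover.

\subsection{The element $v_1$}

Let $A$ be the sheaf of graded rings with $A_n=\Prism\{n\}/p$ for $n\in\Z$. Put
$N_n^{\ge m}=\N^{\ge m}\Prism\{n\}/p$ and $N^m_n=\N^m\Prism\{n\}/p$. We abbreviate
$v_1$ to $v$.

\begin{lemma}\label{lem:v}
There is a global section $v$ of $A_{p-1}$ which is a nonzerodivisor, generates
$IA$, and satisfies the following.
\begin{enumerate}
\item The Frobenius $\phi\colon A_n\to I^{-n}A_n$ is $y\mapsto y^p/v^n$.
\item For $m\ge0$, the sheaf $N^{\ge m}_n$ is the subsheaf
$\{y: y^p\in v^mA\}$ of $A_n$.
\end{enumerate}
In particular $\phi(v)=v$, and $vy\in N^{\ge m}$ if and only if
$y\in N^{\ge m-p}$.
\end{lemma}

\begin{proof}
Evaluate on a ring $S$ of the site, and choose a perfectoid ring $B$ surjecting
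onto $S$. Each $\widehat{\wedge^aL_{S/B}}[-a]$ is a $p$-completely flat $S$-module.
By (P2), the map $\phi_m\colon\N^m\Prism_S\to\Prismbar_S\{m\}$ is thus an
injection of $p$-torsionfree groups with $p$-torsionfree cokernel.

Since $\Prismbar_S$ is $p$-torsionfree, so is $\Prism_S$, and $I$ remains an
invertible ideal modulo $p$. On $A_0$ the map $\phi$ is the $p$th power, so
$\phi^*A_1=A_p$ via $1\otimes y\mapsto y^p$. The inverse of the Frobenius
isomorphism $A_p\simeq I^{-1}A_1$ is multiplication by a unique generator $v$ of
$IA_{p-1}$. This gives (1) for $n=1$, and hence for all $n$.

Since each $\N^m\Prism_S$ is $p$-torsionfree, $N_0^{\ge m}\to A_0$ is injective.
Since $\phi_m$ stays injective modulo $p$, an element $y\in N_0^{\ge m}$ lies in
$N_0^{\ge m+1}$ exactly when $y^p\in I^{m+1}A_0$. Induction on $m$ gives (2) for
$n=0$, and twisting gives the general case.
\end{proof}

\section{Reduction modulo $v_1$}

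In this section we reduce the Nygaard filtration and the syntomic complex modulo
$v$.

\subsection{The filtration $F$}

\begin{construction}[The sheaves $F^m$ and $C^m$]
Let $\Abar=A/vA$, so that $\Abar_n=\Prismbar\{n\}/p$. Let $F^m_n\subset\Abar_n$ be
the image of $N_n^{\ge m}$. By Lemma~\ref{lem:v} there are exact sequences
\begin{equation}\label{eq:F}
0\to N^{\ge m-p}_{n-p+1}\xrightarrow{v}N^{\ge m}_n\to F^m_n\to0,\qquad
0\to N^{m-p}_{n-p+1}\xrightarrow{v}N^m_n\to\gr^mF_n\to0,
\end{equation}
and multiplicative injections
\[c\colon N^m_n\to\Abar_{pn-(p-1)m},\qquad y\mapsto y^p/v^m\]
(the source is zero for $m<0$). For $n=0$, the map $c$ is $\phi_m$ modulo $p$.
Multiplication by the units $e$ and $c(e)$ identifies the maps $c$ for different
$n$. We therefore drop the twist from $N^m$, from $\gr^mF$, and from the cokernel
$C^m$ of $c$. Since $c(vy)=c(y)$, and since the conjugate filtration is exhaustive,
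we have an exact sequence and a vanishing
\begin{equation}\label{eq:C}
0\to\gr^{m+p}F\to C^m\to C^{m+p}\to0,\qquad \varinjlim_aC^{m+ap}=0.
\end{equation}
\end{construction}

\begin{remark}[Module structures]\label{rem:modules}
Over a ring $R$, the sheaves $N^m$ and $\gr^mF$ are $R$-modules through
$R\to N^0_0$; call this the \emph{standard} structure. The sheaves $\Abar_n$ and
$F^m_n$ are $R$-modules through $R\to\Prismbar$. For these structures, $c$ and
\eqref{eq:C} are linear. The image of $f\in R$ in $\Abar_0$ is $c(f)$, which is
the $p$th power of a lift of $f\in N^0_0$. Hence the structure that $\gr^mF$
inherits from $F^m_n$ is the restriction of the standard one along the Frobenius of
$R/p$.
\end{remark}

\begin{lemma}\label{lem:bc}
Let $R$ be $p$-torsionfree and $p$-quasisyntomic. Let $R'$ be an ind-\'etale
$R$-algebra, or the group algebra over $R$ of a $\Z[1/p]$-module. Then
$M(R)\otimes_RR'\simeq M(R')$ for $M=N^m$, $\Abar_n$, $C^m$, $\gr^mF$ and $F^m_n$.
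\end{lemma}

\begin{proof}
By descent and flatness, we may assume that $R$ lies over a perfectoid ring. As
$L_{R'/R}/p=0$, the claim for $N^m$ and $\Abar_n$ follows from (P2). It then holds
for $C^m$, and for $\gr^mF$ with its standard structure. It also holds for the
inherited structure, because the relative Frobenius of $R/p\to R'/p$ is an
isomorphism. The case of $F^m_n$ follows by induction from $F^0_n=\Abar_n$.
\end{proof}

\subsection{The syntomic complex}

By (P5), syntomic cohomology modulo $p$ is computed by the complex of sheaves
\[\Fp(i)=\bigl[\,N_i^{\ge i}\xrightarrow{\ \phi-1\ }A_i\,\bigr],
\qquad\phi(y)=y^p/v^i,\]
in degrees $0$ and $1$. For $i<0$ it is acyclic, because $\phi$ is then $v$-adically
contracting. Put $T_i=\Abar_i/F_i^{i+1}$, and define
\[G(i)=\bigl[\,N^i_i\xrightarrow{\ c-\can\ }T_i\,\bigr],\]
where $c$ now denotes $N^i_i\xrightarrow{c}\Abar_i\to T_i$ and $\can$ denotes
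$N^i_i\to\gr^iF_i\subset T_i$.

\begin{proposition}\label{prop:model}
The termwise projection $\Fp(i)\to G(i)$ fits into a fiber sequence
\[\Fp(i-p+1)\xrightarrow{\ v\ }\Fp(i)\longrightarrow G(i).\]
\end{proposition}

\begin{proof}
Multiplication by $v$ is injective and commutes with $\phi$. Its cokernel is the
complex $[N^{\ge i}_i/vN^{\ge i+1-p}_{i+1-p}\to\Abar_i]$. By \eqref{eq:F}, this
surjects onto $G(i)$ with kernel $[F^{i+1}_i\to F^{i+1}_i]$. The differential of
the kernel is $-1$, because $\phi(N_i^{\ge i+1})\subset vA$.
\end{proof}

\section{Regular rings}

The goal of this section is the following result, which is the $p$-torsionfree
case of one implication in \cite[Th.~4.15]{BM}.

\begin{theorem}\label{thm:regular}
A $p$-torsionfree regular noetherian ring is $F$-smooth.
\end{theorem}

We need $F$ for rings with $p$-torsion. For any $p$-quasisyntomic $Q$, regard
$N(Q)=(\N^{\ge m}\Prism_Q\{n\}/p)_{m,n}$ as an $E_\infty$-ring, filtered by $m$ and
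graded by $n$, and set
\[F(Q)=N(Q)\otimes_{N(\Z)}F(\Z).\]
By \eqref{eq:F} this is the cone of $v$ on $N(Q)$, so it extends the earlier
definition and satisfies quasisyntomic descent. Its underlying unfiltered ring is
$\bigoplus_n\Prismbar_Q\{n\}/p$, as one checks over $\cyc$, where $v$ generates $I$
modulo $p$. Thus $F(Q)$ is a $Q$-algebra. An element $f\in Q$ acts on the
cohomology of $\gr F(Q)$ as $f^p$ does in the standard structure, by
Remark~\ref{rem:modules} applied to a polynomial ring.

A map of filtered complexes is an equivalence if it is one on the underlying
complexes and on the graded pieces. So (P2) and the K\"unneth formula for
$\wedge^*L$ show that, on algebras over a perfectoid ring, $F$ takes derived
pushouts to tensor products. In the same way it preserves filtered colimits there.

\subsection{Passing to the tangent cone}

Let $R$ be a $p$-torsionfree regular local ring whose residue field $k$ has
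characteristic $p$. A regular system of parameters makes $R$ an algebra over
$P=\Z[x_1,\dots,x_d]$, and $R\otimes_P\Z=k$. Write $k[x]=k\otimes_\Z P$.

\begin{proposition}\label{prop:cone}
The complex $F^m_n(R)\otimes_Rk=F^m_n(R)\otimes_P\Z$ has a finite filtration with
associated graded $F^m_n(k[x])\otimes_P\Z$.
\end{proposition}

\begin{proof}
Let $B$ be a term of the $p$-completed \v Cech nerve of $\Z_p\to\cyc$, and write
$Q_B=Q\otimes_\Z B$. Since $\Z$ is a perfect $P$-module, $-\otimes_P\Z$ commutes
with totalizations. It thus suffices to construct the filtration for $R_B$ and
$k[x]_B$, naturally in $B$ and with length independent of $B$.

Let $\Gamma=\Z[1/p]$. Giving each $x_a$ weight $1$ defines a coaction
$P_B\to P_B[\Gamma]$. Lemma~\ref{lem:bc} gives
$F(P_B[\Gamma^s])=F(P_B)[\Gamma^s]$ for all $s$. So $E=F(P_B)$ inherits a coaction,
that is, a grading by weights in $\Gamma$, and $P\to E$ is a graded map. Put
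$M=E\otimes_P\Z$.

We claim that $E$ has weights in $\frac1p\Z_{\ge0}$, that its weight zero part is
$F(B)$, and that $M$ has weights $\le d$. By the K\"unneth formula we may take
$B=\cyc$, and we may check the claim on underlying complexes and on graded pieces.
By (P2) and \eqref{eq:F}, these are naturally built from finitely many shifts of
the modules $\Omega^a_{P_B/B}/p$. Grade forms by $\deg x_a=\deg dx_a=1$. In the
underlying complex, a form of degree $w$ has weight $w$, and $x_a$ acts as usual.
In the graded pieces, by Remark~\ref{rem:modules}, it has weight $w/p$, and $x_a$
acts as $x_a^p$. The claim follows: the forms of degree $0$ are the constants, the
forms modulo $(x_1,\dots,x_d)$ have degree $\le d$, and the forms modulo
$(x_1^p,\dots,x_d^p)$ have degree $\le pd$.

The parts of weight $\ge w$ therefore form a finite filtration of the $E$-module
$M$. Its associated graded is $M$ again, now with $E$ acting through the
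augmentation $E\to F(B)$. Hence $F(R_B)\otimes_P\Z=F(R_B)\otimes_EM$ has a finite
filtration with associated graded
\[F(R_B)\otimes_EF(B)\otimes_{F(B)}M
=F(k_B)\otimes_{F(B)}F(P_B)\otimes_P\Z=F(k[x]_B)\otimes_P\Z,\]
where we have used the K\"unneth formula twice.
\end{proof}

\begin{lemma}\label{lem:charp}
One has $F^m_n(k[x])\otimes_P\Z\in\D^{\ge m-p}$.
\end{lemma}

\begin{proof}
The field $k$ is a filtered colimit of smooth $\Fp$-algebras $k_0$, so we may
replace $k[x]$ by $Q=k_0[x]$. By (P2), $F(Q)$ is complete, and so it is enough to
bound $\gr^mF(Q)\otimes_P\Z$.

Again by (P2), $\N^m\Prism_Q=\tau^{\le m}\Prismbar_Q$. The class of $v$ in
$H^0(\N^p\Prism_{\Fp}/p)=\Fp$ is nonzero, because its divided Frobenius is a unit.
So $v$ acts, up to a unit, as the inclusion $\tau^{\le m-p}\to\tau^{\le m}$, and
\[\gr^mF(Q)=\bigl(\tau^{[m-p+1,\,m]}\Prismbar_Q\bigr)/p.\]
This lies in $\D^{\ge m-p}$. Its cohomology modules are extensions of the
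projective $Q$-modules $\Omega^a_{Q/\Fp}$, on which $x_1^p,\dots,x_d^p$ is a
regular sequence. The bound therefore survives $-\otimes_P\Z$.
\end{proof}

\subsection{Proof of $F$-smoothness}

We use two standard facts about a bounded below complex $M$ over a noetherian ring
$R$.
\begin{enumerate}
\item[(a)] \emph{If $M/x^p\in\D^{\ge s}$, then $M/x\in\D^{\ge s}$.} Indeed, each
condition is equivalent to $\fib(M\to M[1/x])\in\D^{\ge s+1}$.
\item[(b)] \emph{If $M\otimes_RV\in\D^{\ge s}$ for all residue fields $V$ of $R/p$,
then this holds for all $R/p$-modules $V$.} Indeed, the condition on $V$ is stable
under extensions, filtered colimits and kernels of surjections. So it suffices to
treat $V=R/\mathfrak p$. This is the kernel of
$k(\mathfrak p)\to k(\mathfrak p)/(R/\mathfrak p)$, and the target satisfies the
condition by noetherian induction on $\mathfrak p$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
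Let $R$ be the ring. Let $\mathfrak p$ be a prime containing $p$, with residue
field $k$ and regular parameters $x_1,\dots,x_d\in R_{\mathfrak p}$. By
Lemma~\ref{lem:bc}, Proposition~\ref{prop:cone} and Lemma~\ref{lem:charp},
\begin{equation}\label{eq:estimate}
F^m_n(R)\otimes_Rk\in\D^{\ge m-p}\qquad\text{for all }m,n\in\Z.
\end{equation}
We deduce both conditions of Definition~\ref{def:Fsmooth} from this estimate.

(1) The estimate passes to $\gr^mF(R)$ with its inherited module structure. In
terms of the standard structure, it says that
$\gr^mF(R)_{\mathfrak p}/(x_1^p,\dots,x_d^p)\in\D^{\ge m-p}$. Applying (a) to each
variable gives $\gr^mF(R)\otimes_Rk\in\D^{\ge m-p}$ for the standard structure. By
\eqref{eq:C}, $C^m(R)$ is a filtered colimit of extensions of the complexes
$\gr^{m+ap}F(R)$ with $a\ge1$. Hence $C^m(R)\otimes_Rk\in\D^{\ge m}$. Since
$C^m(R)=(\Phi_m/p)[1]$, this complex has $(\Phi_m\otimes_Rk)[2]$ as a summand. So
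$\Phi_m\otimes_Rk\in\D^{\ge m+2}$, and we conclude by (b).

(2) By \eqref{eq:estimate} and (b), the complex $F^m_n(R)/p$ lies in $\D^{\ge m-p}$,
and so does its summand $F^m_n(R)$. Thus $\varprojlim_mF^m_n(R)=0$. The subsheaves
$N^{\ge m}_n\cap v^aA$ form a filtration of $N^{\ge m}_n$ with graded pieces
$F^{m-ap}_{n-a(p-1)}$. It is complete, since for $ap\ge m$ it agrees with the
$I$-adic filtration of $A_n$. Evaluate on $R$ and take the limit over $m$. We find
that $\varprojlim_mN^{\ge m}_n(R)$ has a complete filtration with zero graded
pieces, and so vanishes. By $p$-completeness,
$\varprojlim_m\N^{\ge m}\Prism_R\{n\}=0$ for every $n\in\Z$.
\end{proof}

\section{Comparison with nearby cycles}

In this section we study $G(i)$, first in low degrees and then in top degrees, and
deduce Theorem~\ref{thm:main}.

\subsection{Low degrees}

\begin{proposition}\label{prop:low}
Let $R_0$ be a $p$-torsionfree $F$-smooth ring, and let $R$ be a $p$-henselian
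ind-\'etale $R_0$-algebra. For $i\ge0$, the cone of
$\Fp(i)(R)\to R\Gamma_{\et}(R[1/p],\mu_p^{\otimes i})$ lies in $\D^{\ge i}$.
\end{proposition}

\begin{proof}
The class $\epsilon$ is a nonzero $\phi$-fixed element of $A_1(\cyc)$, so
$\epsilon^p=v\epsilon$. The ring $A(\cyc)$ is a Laurent polynomial ring over the
domain $(\cyc)^\flat$, and hence $v=\epsilon^{p-1}$ there. In particular $v$
trivializes $\mu_p^{\otimes(p-1)}$ over $\mathbb Q_p$, and the comparison map
extends to
\[\varinjlim\bigl(\Fp(i)(R)\xrightarrow{v}\Fp(i+p-1)(R)\xrightarrow{v}\cdots\bigr)
\longrightarrow R\Gamma_{\et}(\widehat R[1/p],\mu_p^{\otimes i}).\]
This is an equivalence by (P6) and descent along $\Z_p\to\cyc$; the colimit
satisfies descent because its terms lie in $\D^{\ge0}$. By
Proposition~\ref{prop:model}, it remains to show that
$G(n)(R)\in\D^{\ge n-p+1}$ for all $n\ge p-1$.

Condition (1) of Definition~\ref{def:Fsmooth} gives the first of the bounds
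\[C^m(R_0)\in\D^{\ge m+1},\qquad\gr^mF(R_0)\in\D^{\ge m-p+1},\qquad
F^m_n(R_0)\in\D^{\ge m-p+1}\]
(for $m<0$ it is automatic). The second follows by \eqref{eq:C}. The third follows
from the second, since $F_n(R_0)$ is complete by condition (2) and \eqref{eq:F}. By
Lemma~\ref{lem:bc}, the same bounds hold for $R$.

Now consider cohomology in degrees $\le n-p$. The map
$\can\colon N^n(R)\to T_n(R)$ is zero there, as it factors through $\gr^nF(R)$. The
map $c\colon N^n(R)\to\Abar_n(R)\to T_n(R)$ is bijective there, as its two factors
have fibers $C^n(R)[-1]$ and $F_n^{n+1}(R)$, which lie in $\D^{\ge n-p+2}$. So
$c-\can$ is bijective in these degrees, and $G(n)(R)\in\D^{\ge n-p+1}$.
\end{proof}

\subsection{Top degrees}

The next result needs no smoothness hypothesis.

\begin{proposition}\label{prop:top}
Let $R$ be a strictly henselian local ring of residue characteristic $p$. For
$i\ge0$, the complex $\Fp(i)(R)$ lies in $\D^{\le i}$, and $H^i(\Fp(i)(R))$ is
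generated by symbols.
\end{proposition}

Until the last step of the proof, \emph{$R$ is a strict henselization of a finitely
generated polynomial ring over $\Z$ at a point of characteristic $p$.} Then $R/p$
is noetherian with finite Frobenius. Write $\Omega^\bullet$ for its de Rham complex,
and abbreviate $H^a(M(R))$ to $H^a(M)$. As $R$ is local, the finite free module
$\Omega^a$ is spanned by the \emph{logarithmic forms}
$\omega=\dlog b_1\wedge\dots\wedge\dlog b_a$. The inverse Cartier operator
$\mathsf C^{-1}\colon\Omega^a\to\Omega^a/d\Omega^{a-1}$ sends $f\omega$ to
$f^p\omega$. We use two classical facts \cite[Ch.~0, Ths.~2.1.9, 2.4.2]{Illusie}:
\begin{enumerate}
\item[(C1)] the image of $\mathsf C^{-1}$ is $H^a(\Omega^\bullet)$;
\item[(C2)] the kernel of $\mathsf C^{-1}-1$ is generated, as a group, by
logarithmic forms.
\end{enumerate}

The map $\gamma$ kills $v$, since $\gamma(v)$ comes from
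$\Fil^p_{\mathrm{Hodge}}\mathrm{dR}_{\Z}/p=0$. So it induces multiplicative maps
$\gamma\colon(\Abar_n/F_n^{m+1})(R)\to\Omega^{\le m}$ to the stupid truncations of
$\Omega^\bullet$.

\begin{lemma}\label{lem:dR}
The complexes $N^i(R)$ and $T_i(R)$ lie in $\D^{\le i}$ and have finitely generated
cohomology over $R$. Moreover:
\begin{enumerate}
\item $\gamma$ identifies $\can\colon H^i(N^i)\to H^i(T_i)$ with the projection
$\Omega^i\to\Omega^i/d\Omega^{i-1}$;
\item the kernel of $\gamma\colon H^{i-1}(T_i)\to H^{i-1}(\Omega^\bullet)$ lies in
the image of $\can$;
\item $\gamma\colon T_1(R)\to\Omega^{\le1}$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
By (P3), $\N^m\Prism_R$ is an extension of $\widehat\Omega^m_R[-m]$ by a complex
built from the $(\widehat\Omega^a_R/(m-a))[-a-1]$ with $0\le a<m$. The term with
$a=m-1$ is zero. So $N^m(R)$ lies in $\D^{\le m}$, has finitely generated
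cohomology, and satisfies $H^m(N^m)\cong\Omega^m$. For $m\le1$ it has no other
cohomology. The linear map $\gamma\colon H^m(N^m)\to\Omega^m$ hits every
logarithmic form by (P4). It is thus a surjection between free modules of the same
finite rank, and so is bijective.

By \eqref{eq:F}, the map $N^m(R)\to\gr^mF(R)$ is bijective on cohomology in degrees
$\ge m-1$, and is an equivalence for $m\le1$. Hence
$\gamma\colon\gr^mF(R)\to\Omega^m[-m]$ has fiber in $\D^{\le m-1}$, and by induction
so does $\gamma\colon(\Abar_n/F_n^{m+1})(R)\to\Omega^{\le m}$. Together with the
finiteness of the Frobenius of $R/p$, this proves everything except (2). For (2),
use the exact sequence
\[H^{i-1}(N^i)\xrightarrow{\can}H^{i-1}(T_i)\to
H^{i-1}(\Abar_i/F^i_i)=\Omega^{i-1}/d\Omega^{i-2},\]
whose second map factors through $\gamma$.
\end{proof}

\begin{lemma}\label{lem:lang}
Let $Y$ and $Z$ be $R/p$-modules, with $Z$ finitely generated. Let
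$\lambda\colon Y\to Z$ be linear, and let $\kappa\colon Y\to Z$ be an additive
surjection with $\kappa(f^py)=f\kappa(y)$. Then $\lambda-\kappa$ is surjective.
\end{lemma}

\begin{proof}
Choose $y_1,\dots,y_s$ such that the $z_a=\kappa(y_a)$ generate $Z$, and write
$\lambda(y_a)=\sum_b\lambda_{ba}z_b$. Then
\[(\lambda-\kappa)\Bigl(\sum_af_a^py_a\Bigr)=
\sum_b\Bigl(\sum_a\lambda_{ba}f_a^p-f_b\Bigr)z_b.\]
The coefficients on the right define an \'etale endomorphism of the group scheme
$\mathbb G_a^s$. It is surjective, because the fibers of $\mathbb G_a^s$ are
connected. So it is surjective on points in the strictly henselian ring $R/p$.
\end{proof}

By Remark~\ref{rem:modules}, the maps $c,\can\colon H^a(N^i)\to H^a(T_i)$ have the
linearity properties required of $\lambda$ and $\kappa$.

\begin{proof}[Proof of Proposition~\ref{prop:top}]
We first prove the assertion with $G(i)$ in place of $\Fp(i)$. By
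Lemma~\ref{lem:dR}, $G(i)(R)$ lies in $\D^{\le i+1}$, and there is an exact sequence
\[H^{i-1}(N^i)\xrightarrow{c-\can}H^{i-1}(T_i)\xrightarrow{\delta}H^i(G(i))\to
\Omega^i\xrightarrow{c-\can}\Omega^i/d\Omega^{i-1}\to H^{i+1}(G(i))\to0.\]
The sheaf $\Fp(1)\simeq\mu_p$ consists of the $\phi$-fixed sections of $A_1$.
Multiplication by such a section raises $i$ by one and commutes with $c$, with
$\can$, and with $\Fp(i)\to G(i)$. These sequences are therefore compatible, up to
sign, with cup products by Kummer classes.

\emph{Step 1: the right end.} Lemma~\ref{lem:lang} gives $H^{i+1}(G(i))=0$. By (P4),
a symbol in $H^i(G(i))$ maps to the corresponding logarithmic form
$\omega\in\Omega^i$. Hence $c(\omega)=\can(\omega)$, and so
$c(f\omega)=\can(f^p\omega)$ for $f\in R$. Thus $c-\can=\mathsf C^{-1}-1$ on
$\Omega^i$. By (C2), symbols generate $H^i(G(i))$ modulo the image of $\delta$.

\emph{Step 2: the image of $\delta$.} We may assume $i\ge1$. Let
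$U\subset H^{i-1}(T_i)$ be the subgroup generated by the products
$t\cdot\{b_1\}\cdots\{b_{i-1}\}$ with $t\in H^0(T_1)$. It is an $R$-submodule. By
Lemma~\ref{lem:dR}(3), $\gamma(t)$ can be any $p$th power, so
$\gamma(U)=H^{i-1}(\Omega^\bullet)$ by (C1). By Lemma~\ref{lem:dR}(2), $\can$
surjects onto $H^{i-1}(T_i)/U$. By Lemma~\ref{lem:lang}, so does $c-\can$. The image
of $\delta$ is therefore $\delta(U)$, which is generated by the classes
$\delta(t)\cdot\{b_1\}\cdots\{b_{i-1}\}$.

These classes are symbols provided that
$H^1(\Fp(1))=R^\times/R^{\times p}$ surjects onto $H^1(G(1))$. The cokernel embeds in
$H^2(\Fp(2-p))$. This group vanishes, because $\Fp(2-p)$ is acyclic if $p>2$, and
$\Fp(0)(R)\simeq G(0)(R)\in\D^{\le0}$.

\emph{Step 3: from $G(i)$ to $\Fp(i)$.} We now know that $G(i)(R)\in\D^{\le i}$,
with $H^i$ generated by symbols. Proposition~\ref{prop:model} and induction on $i$,
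starting from $i<0$, give $\Fp(i)(R)\in\D^{\le i}$ and $H^i(\Fp(i))=H^i(G(i))$.

\emph{Step 4: general rings.} Finally, let $R$ be any ring as in the proposition,
with residue field $k$. For a set $W$ with a surjection to $k$, let $L(W)$ be the
henselization of $\Z[W]$ at the kernel of $\Z[W]\to k$. This is a filtered colimit
of rings treated above, so the proposition holds for it. The functor $L$ is left
adjoint to the forgetful functor on henselian local rings with residue field $k$.
Iterating it gives a simplicial resolution $R_\bullet\to R$ by rings of the form
$L(W)$. By (P5), $\Fp(i)(R)$ is the geometric realization of $\Fp(i)(R_\bullet)$.
So it lies in $\D^{\le i}$, and its $H^i$ is a quotient of $H^i(\Fp(i)(R_0))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Regular schemes flat over $\Z$ are $F$-smooth by Theorem~\ref{thm:regular}. The
other assertions can be checked on the strict henselizations $R$ of $X$. They are
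trivial if $p$ is invertible in $R$, so assume that the residue characteristic is
$p$.

By Proposition~\ref{prop:low} and induction on $r$, the cone of
$\Z/p^r(i)(R)\to R\Gamma_{\et}(R[1/p],\mu_{p^r}^{\otimes i})$ lies in $\D^{\ge i}$.
The map is thus bijective on $H^a$ for $a<i$ and injective on $H^i$. Next, apply
Proposition~\ref{prop:top} and induction on $r$ to the fiber sequence
\[\Z/p^{r-1}(i)(R)\xrightarrow{\ p\ }\Z/p^r(i)(R)\to\Fp(i)(R).\]
It shows that $\Z/p^r(i)(R)$ lies in $\D^{\le i}$ and that its $H^i$ is generated by
symbols. The comparison map preserves symbols, so its image on $H^i$ is as claimed.
\end{proof}

\end{document}
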